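\documentclass[reqno]{amsart}

\usepackage{amssymb,tikz,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}

\title{One Microphone Can Hear the Shape of a Room}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A loudspeaker emits one impulse in a polyhedral room with rigid walls, and a single microphone records the response. Does the recording determine the room? We prove that it almost always does. For every room and every loudspeaker position outside the planes of the walls there is a null set of microphone positions, and two recordings made outside these null sets agree only if the rooms are congruent. The room need not be convex and may contain obstacles. The number of walls, the two positions, the emission time and the loudness are all unknown.

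  With one microphone there are no echoes to match, and a hidden wall sends no first-order echo at all. We get past this by showing that linear differential relations satisfied by the recording are inherited by the waves of all mirror points, audible or not. This reduces the problem to a rigidity property of groups generated by reflections.
\end{abstract}

\maketitle

\section*{Introduction}

This paper studies the most economical experiment for hearing the shape of a room: one loudspeaker, one impulse and one microphone. The room is a polyhedron with rigid walls, and it may have corridors, pillars and furniture. The data is the \emph{impulse response}, the pressure at the microphone as a function of time. We do not know where the loudspeaker and the microphone are, when the impulse was emitted, how loud it was, or how many walls there are. The question is whether this one function of time determines the room. One may think of a robot with a single microphone that has been set down in an unknown building.

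The known theorems on general three-dimensional rooms use several microphones. Dokmani\'c et al.~\cite{DPWLV} recover a convex room from the first-order echoes at four or more microphones in known positions. Boutin and Kemper place four microphones on a drone~\cite{BK1} or on a ground-based vehicle~\cite{BK2}. They show that from almost all positions one detects the plane of each wall whose first-order echo reaches all four microphones, and no ghost walls. (For the ground-based vehicle some wall arrangements have to be excluded.) These theorems assume that the first-order echoes have been told apart from the others. They say nothing about a wall whose echo misses a microphone, and in a nonconvex room they do not tell where a wall ends within its plane.

Our main result (Theorem~\ref{tMain}) removes these restrictions, along with three of the four microphones. For \emph{every} room, and every loudspeaker position that does not lie in the plane of a wall, almost all microphone positions are good, and a recording made at a good position determines the whole room up to congruence. It also determines the two positions, up to the ambiguity caused by acoustic reciprocity. Example~\ref{exUnlucky} shows that exceptional positions cannot be avoided. We draw consequences for drones and ground-based vehicles, with the loudspeaker fixed in the room or mounted on the vehicle (Corollary~\ref{cVehicle}). The last result (Theorem~\ref{t2D}) treats rooms in the plane. It shows in particular that almost every placement of a loudspeaker and a microphone distinguishes the isospectral drums of Gordon, Webb and Wolpert~\cite{GWW}.

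The main new tool is Proposition~\ref{pMirror}. Regard the recording as a function of the room and of the two positions. We show that at almost every microphone position, the linear differential relations satisfied by this function are also satisfied by the spherical wave coming from each mirror point. This holds for mirror points of every order, whether or not a ray connects them to the microphone. So the proof does not need to sort echoes, decide visibility, or analyze the diffraction at edges and corners.

Throughout, sound is governed by the wave equation, with known speed, and the recording is exact and of unlimited duration. This is more information than the arrival times used in~\cite{BK1,BK2,DPWLV}, so the theorems in those papers are not special cases of ours. We prove uniqueness, but give neither a numerical method nor a stability estimate. ``Almost all'' means outside a set of Lebesgue measure zero, which depends on the room and need not be a subvariety. The main theorem compares good positions with good positions. It therefore gives one reconstruction rule that is correct in every room at almost all positions. Whether a good position in one room can sound like an exceptional position in another is a further question. Corollary~\ref{cCountable} shows that this almost never happens if the other room ranges over a countable family, and we leave the general case open.

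\section{Related work}

The description of echoes by mirror points goes back to~\cite{AB} for rectangular rooms and to~\cite{Borish} for polyhedra. Besides~\cite{BK1,BK2,DPWLV}, the theory of echo matching includes results for unknown emission times, with five microphones~\cite{BK3}, and for the tracking of a vehicle~\cite{BK4}. Rectangular rooms have been reconstructed from the impulse responses at an array of microphones in~\cite{DFPS,SDPF}. Sprunck et al.~\cite{SDPF} survey the many variants of the problem, and describe the basic question of its solvability under broad assumptions as largely open.

The closest predecessor for a single microphone is the paper of Dokmani\'c, Lu and Vetterli~\cite{DLV}, which treats convex polygons by means of first- and second-order echoes. Gkioulekas et al.~\cite{GGTZ} recover generic point configurations from unlabeled lengths of paths. We know of no earlier uniqueness theorem for general polyhedral rooms from one impulse response.

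In spectral geometry, Kac's question~\cite{Kac} whether the eigenvalues determine a domain has a negative answer, even for polygons~\cite{GWW}. There are also noncongruent polygons that sound the same when struck at special points~\cite{BCDS}. Wang, Wyman and Xi~\cite{WWX} show that a manifold with simple spectrum is determined if one may strike it at \emph{every} point. In inverse scattering, polyhedral obstacles are determined by a minimal number of incident waves, but each wave is observed in a continuum of directions (e.g.,~\cite{AR,LPRX}). Those proofs rest on the reflection principle, which is essential here too.

Three auxiliary arguments below are borrowed. Lemma~\ref{lField} is a version of Schiffer's argument in obstacle scattering (see~\cite{CK}). The decomposition of analytic sets into countably many manifolds has been used for identification problems by Sontag~\cite{Sontag}. Claim~\ref{clRigid} contains a form of the theorem of Hyers and Ulam~\cite{HU} on approximate isometries. We include proofs of all three.

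\section{Scenes that sound alike} \label{sAlike}

A \emph{room} is a nonempty, bounded, connected open set $\Omega\subset\RR^3$ that is the interior of its closure and whose boundary is contained in finitely many planes. Its closure is a finite union of convex polytopes, so it can be triangulated. A boundary point is \emph{flat} if $\Omega$ coincides with a half-space near this point. The plane bounding such a half-space is a \emph{wall plane}. Every boundary point lies on a wall plane, and it is flat if it lies on only one. A \emph{scene} is a triple $(\Omega,s,m)$ consisting of a room and two distinct points $s,m\in\Omega$, the positions of the loudspeaker and the microphone.

We take the speed of sound to be~$1$. Rigid walls correspond to the Neumann Laplacian, defined by the form $\int|\nabla u|^2$ on $H^1(\Omega)$. Let $u$ be the solution of
\[
  \partial_t^2u-\Delta u=\delta(t)\,\delta_s
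\]
with Neumann boundary condition that vanishes for $t<0$. The \emph{impulse response} of the scene is the distribution $h(t)=u(t,m)$. Its Laplace transform at $\kappa>0$ is the Green function $G_\Omega(\kappa;s,m)$, the kernel of $(\kappa^2-\Delta)^{-1}$.

We use the following standard facts (see~\cite{Davies,Ouhabaz}). The only global regularity they require is given by the embedding theorems of Sobolev and Rellich. These hold on each tetrahedron of a triangulation, and therefore on~$\Omega$.
\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} $G_\Omega$ is positive and symmetric in $s$ and $m$. As a function of $m\ne s$ it solves $\Delta u=\kappa^2u$. For fixed $\kappa$ and $\varepsilon>0$ it is bounded on the set $|s-m|\ge\varepsilon$ (by Moser iteration, or by the Gaussian bound for the heat kernel).
\item \label{G2} $G_\Omega$ is real-analytic in $(s,m)$. For $m$ near a flat boundary point it extends analytically across the wall plane, as an even function.
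\item \label{G3} With the Neumann eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ and orthonormal eigenfunctions $\varphi_j$,
  \[
    G_\Omega(\kappa;s,m)-G_\Omega(1;s,m)=\sum_j\varphi_j(s)\varphi_j(m)\Bigl(\frac1{\lambda_j+\kappa^2}-\frac1{\lambda_j+1}\Bigr).
  \]
  The series converges absolutely because $G_\Omega(1;s,\cdot)\in L^2(\Omega)$. So $G_\Omega$ is an even meromorphic function of $\kappa$, and $\kappa^2G_\Omega\to1/\vol(\Omega)$ as $\kappa\to0$.
\end{enumerate}

Two scenes \emph{sound alike} if their impulse responses satisfy $h(t)=c\,h'(t-\tau)$ for some $c>0$ and $\tau\in\RR$. The constants account for the unknown loudness and emission time. In this case $e^{-\kappa\tau}$ is a quotient of two even functions by~\ref{G3}, so $\tau=0$. Hence two scenes sound alike if and only if there is a $c>0$ with
\begin{equation} \label{eqAlike}
  G_\Omega(\kappa;s,m)=c\,G_{\Omega'}(\kappa;s',m')\quad\text{for all }\kappa>0.
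\end{equation}
By analytic continuation, it is enough for the responses to agree on some band of frequencies.

Some ambiguities are built into the experiment. Moving the entire scene by an isometry does not change the response, and neither does exchanging $s$ and $m$. In a room with a product structure, such as a room with vertical walls between a flat floor and a flat ceiling, this exchange can be made in one factor only.

\begin{defi} \label{dEquivalent}
  Let $\RR^3=E_1\oplus E_2$ be an orthogonal decomposition, where one summand may be zero, and assume that $\Omega=\Omega_1\times\Omega_2$ with $\Omega_i\subseteq E_i$. The passage
  \[
    \bigl(\Omega,(s_1,s_2),(m_1,m_2)\bigr)\longmapsto\bigl(\Omega,(s_1,m_2),(m_1,s_2)\bigr)
  \]
  is called a \emph{swap}. Two scenes are \emph{equivalent} if one is obtained from the other by an isometry and a swap.
\end{defi}

The heat kernel of $\Omega_1\times\Omega_2$ is the product of the heat kernels of the factors, and these are symmetric. The Green function is the Laplace transform of the heat kernel, evaluated at $\kappa^2$. So equivalent scenes sound alike. The converse fails at certain unlucky positions.

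\begin{ex} \label{exUnlucky}
  Consider the rectangular rooms
  \[
    \Omega=\{|x|<\tfrac12,\ |y|<1,\ |z|<1\}\quad\text{and}\quad\Omega'=\{|x|+|z|<1,\ |y|<1\},
  \]
  with the loudspeaker at the origin. Their dimensions are $1\times2\times2$ and $\sqrt2\times\sqrt2\times2$. In a rectangular room the response is exactly the sum of the spherical waves from the mirror points. Here the mirror points form the lattices
  \[
    \{(i,j,k)\in\ZZ^3\mid j,\ k\text{ even}\}\quad\text{and}\quad\{(i,j,k)\in\ZZ^3\mid j,\ i+k\text{ even}\},
  \]
  see Figure~\ref{fUnlucky}. The points with even $i$ are the same in both lattices, and those with odd $i$ are exchanged by the reflection $z\mapsto1-z$. So every microphone at a position $(x,y,\frac12)$ with $|x|<\frac12$ and $|y|<1$ records the same response in both rooms. As with the unlucky stacks of~\cite{BK2}, horizontal movements do not resolve the ambiguity.
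\end{ex}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=0.7]
    \draw[thick] (-0.5,-1) rectangle (0.5,1);
    \foreach \i in {-2,0,2} \foreach \k in {-2,0,2} \fill (\i,\k) circle (2.2pt);
    \foreach \i in {-1,1} \foreach \k in {-2,0,2} \fill[red] (\i,\k) circle (2.2pt);
    \draw[dashed] (-2.6,0.5) -- (2.6,0.5);
    \node[below] at (0,0) {$s$};
    \node at (0,-2.8) {$\Omega$};
    \begin{scope}[xshift=7.5cm]
      \draw[thick] (1,0) -- (0,1) -- (-1,0) -- (0,-1) -- cycle;
      \foreach \i in {-2,0,2} \foreach \k in {-2,0,2} \fill (\i,\k) circle (2.2pt);
      \foreach \i in {-1,1} \foreach \k in {-1,1,3} \fill[red] (\i,\k) circle (2.2pt);
      \draw[dashed] (-2.6,0.5) -- (2.6,0.5) node[right] {$z=\frac12$};
      \node[below] at (0,0) {$s$};
      \node at (0,-2.8) {$\Omega'$};
    \end{scope}
  \end{tikzpicture}
  \caption{Two rooms and their mirror points, in the $x$-$z$-plane. A microphone on the dashed line cannot tell them apart.}
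  \label{fUnlucky}
\end{figure}

No such ambiguity remains if the sound is known on an open set, even at a single value of $\kappa$. We will need this in a slightly more general form. We say that a function satisfies the \emph{wall condition} on a polyhedral open set if, outside finitely many lines, it is $C^1$ up to the boundary and has normal derivative zero. A \emph{sound field} in a room $\Omega$, with \emph{source} $a\in\RR^3\setminus\partial\Omega$, is a positive solution of $\Delta u=u$ on $\Omega\setminus\{a\}$ that satisfies the wall condition and is bounded outside every neighborhood of $a$. For example, $G_\Omega(1;s,\cdot)$ is a sound field with source $s$.

\begin{lemma} \label{lField}
  Let $u$ and $u'$ be sound fields in rooms $\Omega$ and $\Omega'$, with sources $a$ and $a'$. If they agree on a nonempty open subset of $\Omega\cap\Omega'$, then $\Omega=\Omega'$ and $a=a'$.
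\end{lemma}

\begin{proof}
  Let $D$ be a bounded open set that is the interior of its closure, with boundary contained in finitely many planes. We first show that a bounded solution $v$ of $\Delta v=v$ on $D$ that satisfies the wall condition is zero. Take logarithmic cutoff functions $0\le\chi_n\le1$ that vanish near the exceptional lines and near the intersections of the planes, with $\chi_n\to1$ almost everywhere and $\int_D|\nabla\chi_n|^2\to0$. Integration by parts gives
  \[
    0=\int_D\nabla v\cdot\nabla(\chi_n^2v)+\int_D\chi_n^2v^2\ \ge\ \int_D\chi_n^2v^2-\int_Dv^2|\nabla\chi_n|^2,
  \]
  so $v=0$.

  Now let $D$ be a component of $\Omega\cap\Omega'$ that meets the given open set. By analyticity $u=u'$ on $D\setminus\{a,a'\}$. Since $\partial D\subseteq\partial\Omega\cup\partial\Omega'$, this function satisfies the wall condition on $D$. Unless $a=a'\in\overline D$, it extends to a bounded solution on $D$, and then it vanishes, contrary to its positivity. So $a=a'\in\overline D$. This point lies on neither $\partial\Omega$ nor $\partial\Omega'$, so it lies in~$D$.

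  It follows that $u$ is bounded on $\Omega\setminus\overline D$. It satisfies the wall condition there, because the boundary of this set lies in $\partial\Omega\cup(\partial D\cap\Omega)$, and $u$ is smooth across $\partial D\cap\Omega$. Since $u$ is positive, $\Omega\setminus\overline D$ is empty. The same holds for $\Omega'$. So the two rooms have the same closure and are equal.
\end{proof}

\section{Mirror points that cannot be heard} \label{sMirror}

We need to vary the room. For a finite abstract simplicial complex $K$, let $\mathcal P_K$ be the set of all placements $p$ of its vertices in $\RR^3$ that turn $K$ into a triangulation of the closure of a room $\Omega_p$. Countably many complexes suffice to obtain all rooms. The \emph{walls} of $K$ are the triangles that belong to exactly one tetrahedron. Their planes are the wall planes of $\Omega_p$, possibly with repetitions. We write $R_W(p)$ for the reflection in the plane of the wall $W$.

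Fix $p_0\in\mathcal P_K$. Extend the piecewise affine hat function of each vertex $i$ to a bounded Lipschitz function $\psi_i$ on $\RR^3$, and put
\[
  T_p(y)=y+\sum_i\psi_i(y)(p_i-p_{0,i}).
\]
For $p$ near $p_0$, this is a bi-Lipschitz homeomorphism of $\RR^3$ that is affine on each simplex. So $\mathcal P_K$ is open, and $T_p(\Omega_{p_0})=\Omega_p$. The scenes of type $K$ therefore form an open subset
\[
  X_K=\{(p,s,m)\mid p\in\mathcal P_K,\ s,m\in\Omega_p,\ s\ne m\}
\]
of a Euclidean space. On this set we consider the functions
\[
  G_\kappa(p,s,m)=G_{\Omega_p}(\kappa;s,m)\quad\text{and}\quad\Phi_\kappa(p,s,m)=\frac{e^{-\kappa|s-m|}}{4\pi|s-m|}.
\]

\begin{lemma} \label{lAnalytic}
  Let $p_0\in\mathcal P_K$ and $s_0\in\Omega_{p_0}$.
  \begin{enumerate}[label=(\alph*)]
  \item \label{lAnalyticA} Each $G_\kappa$ is real-analytic on $X_K$.
  \item \label{lAnalyticB} If $m_0$ lies in the relative interior of a wall $W$ of $\Omega_{p_0}$, then $G_\kappa$ extends analytically to a neighborhood of $(p_0,s_0,m_0)$. The extension is invariant under
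    \[
      \sigma_W\colon(p,s,m)\mapsto\bigl(p,s,R_W(p)m\bigr).
    \]
  \item \label{lAnalyticC} There is a $\delta>0$ such that for $0<|m-s_0|<\delta$, every partial derivative of $G_\kappa-\Phi_\kappa$ at $(p_0,s_0,m)$ is $O(e^{-\kappa\delta})$ as $\kappa\to\infty$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $m_0$ be a point of $\Omega_{p_0}\setminus\{s_0\}$, or a point as in~\ref{lAnalyticB}. Choose $\delta>0$ and a small ball $B'$ around $m_0$ such that the closure of $B(s_0,4\delta)$ lies in $\Omega_{p_0}$ and is disjoint from $\overline{B'}$. We modify $T_p$ so that it is the identity on $B(s_0,4\delta)$ and a rigid motion $Q_p$ on $B'$. If $m_0\in\Omega_{p_0}$ we take $Q_p=\mathrm{id}$. In case~\ref{lAnalyticB} we take an analytic family with $Q_{p_0}=\mathrm{id}$ that maps the plane of $W$ at $p_0$ to the plane of $W$ at $p$.

  The modification near $m_0$ replaces $T_p$ by $(1-\eta)T_p+\eta Q_p$, with a cutoff function $\eta$ supported in a slightly larger ball, and likewise near $s_0$. The new maps depend analytically on $p$ in the Lipschitz norm and reduce to the identity at $p_0$. So they are bi-Lipschitz homeomorphisms for $p$ near $p_0$, and they agree with the old ones outside two balls. They still map $\Omega_{p_0}$ onto $\Omega_p$. Indeed, in case~\ref{lAnalyticB} both $T_p$ and $Q_p$, and hence their convex combinations, respect the two sides of the wall near $m_0$.

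  Let $\chi\in C_c^\infty(B(s_0,3\delta))$ be equal to $1$ on $B(s_0,2\delta)$. For $(p,s)$ near $(p_0,s_0)$, write $G_\kappa(p,s,\cdot)=\chi\Phi_\kappa+u$. Then $u\in H^1(\Omega_p)$ solves the Neumann problem
  \[
    (\kappa^2-\Delta)u=f_s:=2\nabla\chi\cdot\nabla\Phi_\kappa+\Phi_\kappa\Delta\chi.
  \]
  So $\tilde u=u\circ T_p$ satisfies
  \begin{equation} \label{eqWeak}
    \int_{\Omega_{p_0}}\bigl(A_p\nabla\tilde u\cdot\nabla\psi+\kappa^2J_p\tilde u\psi\bigr)=\int_{\Omega_{p_0}}f_s\psi\quad\text{for all }\psi\in H^1(\Omega_{p_0}),
  \end{equation}
  where $J_p=\det DT_p$ and $A_p=J_p(DT_p)^{-1}(DT_p)^{-T}$. These coefficients extend holomorphically, with values in $L^\infty$, to a complex neighborhood of $p_0$ on which $\|A_p-I\|_\infty\le\frac12$ and $\|J_p-1\|_\infty\le\frac12$. There the left side of~\eqref{eqWeak} is coercive for every $\kappa>0$. By the Lax--Milgram theorem, $\tilde u$ depends holomorphically on $p$ and linearly on $f_s$, and
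  \begin{equation} \label{eqEnergy}
    \kappa^2\|\tilde u\|_{L^2}\le2\|f_s\|_{L^2}.
  \end{equation}
  Since $f_s\in L^2$ depends analytically on $s$, the map $(p,s)\mapsto\tilde u\in H^1(\Omega_{p_0})$ is analytic.

  On $B'$ we have $\tilde u(y)=G_\kappa(p,s,Q_py)$. This function solves $\Delta\tilde u=\kappa^2\tilde u$ on $B'$, after even reflection in case~\ref{lAnalyticB}. The $L^2$ solutions of this equation on $B'$ extend holomorphically to a fixed complex neighborhood of $m_0$, and the extension is bounded in terms of the $L^2$ norm. So $\tilde u(y)$ is jointly analytic in $(p,s,y)$. This proves~\ref{lAnalyticA}, and also~\ref{lAnalyticB} because $Q_pR_W(p_0)=R_W(p)Q_p$.

  On $B(s_0,2\delta)$ we have $\tilde u=G_\kappa-\Phi_\kappa$. Every $s$-derivative of $f_s$ at $s_0$ has $L^2$ norm $O(\kappa^ne^{-2\kappa\delta})$ for some $n$. By~\eqref{eqEnergy} and Cauchy's estimates in $p$, the same holds for every $(p,s)$-derivative of $\tilde u$ at $(p_0,s_0)$. These derivatives solve $\Delta v=\kappa^2v$ on $B(s_0,2\delta)$. Interior estimates on $B(s_0,\delta)$ lose only a power of $\kappa$, so~\ref{lAnalyticC} follows.
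\end{proof}

For a word $w=W_1\cdots W_n$ in the walls of $K$, put $g_w(p)=R_{W_1}(p)\cdots R_{W_n}(p)$. We call $g_w(p)s$ a \emph{mirror point}. All words are allowed, whether or not a ray can bounce off the walls in this order. The wave of the mirror point is
\[
  \Phi_{w,\kappa}(p,s,m)=\Phi_\kappa\bigl(p,g_w(p)s,m\bigr)=\frac{e^{-\kappa|g_w(p)s-m|}}{4\pi|g_w(p)s-m|}.
\]

\begin{defi} \label{dRelation}
  A \emph{relation} at a point $x\in X_K$ is a pair $(\Lambda_0,\Lambda_1)$ of real linear combinations of partial derivatives at $x$, of any orders and with respect to all variables $(p,s,m)$, such that
  \[
    \Lambda_0G_\kappa+\kappa^2\Lambda_1G_\kappa=0\quad\text{for all }\kappa>0.
  \]
\end{defi}

The equation $\Delta_mG_\kappa=\kappa^2G_\kappa$ is one example. To keep track of relations, fix $p$, $s$ and an order $k$. For a function $f_\kappa$ of $(p,s,m)$, let $j_kf_\kappa(m)$ be the vector that lists all partial derivatives of order at most $k$ of $f_\kappa$ and of $\kappa^2f_\kappa$ at $(p,s,m)$. The relations of order at most $k$ at $(p,s,m)$ are the linear forms that vanish on
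\[
  V_k(m)=\operatorname{span}\{j_kG_\kappa(m)\mid\kappa>0\}.
\]
We call $m$ \emph{transparent} for $(p,s)$ if it is not a mirror point and, for every $k$, the dimension of $V_k$ attains its maximum over $\Omega_p\setminus\{s\}$ at $m$.

\begin{prop} \label{pMirror}
  Let $p\in\mathcal P_K$ and $s\in\Omega_p$. Then almost all $m\in\Omega_p$ are transparent. If $m$ is transparent, then every relation $(\Lambda_0,\Lambda_1)$ at $(p,s,m)$ satisfies
  \[
    \Lambda_0\Phi_{w,\kappa}+\kappa^2\Lambda_1\Phi_{w,\kappa}=0\quad\text{for all words $w$ and all }\kappa>0.
  \]
\end{prop}

\begin{proof}
  Fix $k$, and let $d$ be the maximal dimension of $V_k$. Given any point where it is attained, choose $\kappa_1,\dots,\kappa_d$ such that
  \[
    \omega(m)=j_kG_{\kappa_1}(m)\wedge\cdots\wedge j_kG_{\kappa_d}(m)
  \]
  is nonzero at that point. Since $\omega$ is analytic on the connected set $\Omega_p\setminus\{s\}$, its zeros form a null set. There are only countably many orders $k$ and mirror points, so the first assertion follows.

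  Wherever $\omega\ne0$, the factors of $\omega$ form a basis of $V_k$. So for the second assertion it suffices to prove, for all $w$ and $\kappa$, that
  \begin{equation} \label{eqWedge}
    j_k\Phi_{w,\kappa}(m)\wedge\omega(m)=0\quad\text{for all }m\in\Omega_p\setminus\{s,g_w(p)s\}.
  \end{equation}
  By analyticity it is enough to verify this on a nonempty open set. We use induction on the length of $w$.

  For the empty word, let $0<|m-s|<\delta$, with $\delta$ as in Lemma~\ref{lAnalytic}\ref{lAnalyticC}. Let $(\Lambda_0,\Lambda_1)$ be a relation at $(p,s,m)$. Then $\Lambda_0\Phi_\kappa+\kappa^2\Lambda_1\Phi_\kappa$ is $e^{-\kappa|m-s|}$ times a polynomial in $\kappa$. By the lemma it is also $O(\kappa^2e^{-\kappa\delta})$, so the polynomial is zero. Thus every linear form that vanishes on $V_k(m)$ vanishes on $j_k\Phi_\kappa(m)$. This means $j_k\Phi_\kappa(m)\in V_k(m)$, which gives~\eqref{eqWedge}.

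  Now assume~\eqref{eqWedge} for $w$, and let $W$ be any wall. Choose a point $m_0$ in the relative interior of $W$, different from $g_w(p)s$ and $g_{Ww}(p)s$. By Lemma~\ref{lAnalytic}\ref{lAnalyticB}, $\omega$ extends analytically to a ball around $m_0$. If the ball is small, then~\eqref{eqWedge} holds on all of it, including the half that lies behind the wall. The chain rule provides, for each $m$ in the ball, a linear map $C(m)$ that does not depend on $\kappa$ and satisfies
  \[
    j_k(f_\kappa\circ\sigma_W)(m)=C(m)\,j_kf_\kappa\bigl(R_W(p)m\bigr)
  \]
  for all smooth $f_\kappa$. We have $G_{\kappa_i}\circ\sigma_W=G_{\kappa_i}$ and $\Phi_{w,\kappa}\circ\sigma_W=\Phi_{Ww,\kappa}$. So applying $\bigwedge^{d+1}C(m)$ to~\eqref{eqWedge} at the point $R_W(p)m$ yields~\eqref{eqWedge} for the word $Ww$ at the point $m$.
\end{proof}

\section{A room with a single microphone} \label{sMain}

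\begin{theorem}[One microphone in an unknown room] \label{tMain}
  For every room $\Omega$ and every loudspeaker position $s\in\Omega$ that lies on no wall plane, there is a set of microphone positions, which we call \emph{good}, such that the following statements hold.
  \begin{enumerate}[label=(\alph*)]
  \item \label{tMainA} Almost all microphone positions $m\in\Omega$ are good. For fixed $\Omega$, the good pairs $(s,m)$ form a Borel set, so almost all pairs are good.
  \item \label{tMainB} Two scenes with good microphone positions sound alike if and only if they are equivalent. In particular, if they sound alike, then their rooms are congruent.
  \end{enumerate}
\end{theorem}

So the rule ``find a good scene that produces the recording, and output its room'' is well defined up to congruence, and it is correct in every room at almost all positions. In a convex room the condition on $s$ is always satisfied.

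Before the proof, we explain where the difficulty lies. A recording has to be compared with those of uncountably many other rooms, so we cannot remove a null set for each of them. If there were an impostor for many microphone positions, it might well be a different room for each position. We show that the impostor can be chosen to vary analytically with the microphone position. The Helmholtz equation in the true room then becomes a relation for the impostor. By Proposition~\ref{pMirror}, this relation limits how fast the distance to each of its mirror points can change. Since this includes arbitrarily remote mirror points, the walls of the impostor cannot move at all.

\begin{proof}[Proof of Theorem~\ref{tMain}]
  For each room we fix a complex $K$ and a $p\in\mathcal P_K$ that represent it. For any two complexes $K$ and $K'$, consider the set
  \[
    \mathcal C_{K,K'}=\bigl\{(x,x',c)\in X_K\times X_{K'}\times(0,\infty)\bigm|G_\kappa(x)=c\,G_\kappa(x')\text{ for all }\kappa>0\bigr\}.
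  \]
  With $x=(p,s,m)$, let $\pr$ be the projection $(x,x',c)\mapsto(p,s)$.

  \begin{claim} \label{clStrata}
    The set $\mathcal C_{K,K'}$ is a countable union of analytic submanifolds, on each of which $\pr$ has constant rank.
  \end{claim}

  We prove this for the common zero set $\mathcal Z$ of any family of analytic functions on an analytic manifold $N$, and for any analytic map $\pr$ from $N$ to a Euclidean space. By Lemma~\ref{lAnalytic}\ref{lAnalyticA} this covers our case. We use induction on $\dim N$, and may assume that $N$ is a connected chart. If $f$ is analytic and not identically zero, then each of its zeros lies on one of the countably many hypersurfaces $\{\partial^\alpha f=0,\ d(\partial^\alpha f)\ne0\}$. If $\mathcal Z\ne N$, let $f$ be a nonzero member of the family. If $\mathcal Z=N$, let $f$ be a minor of $D\pr$ of maximal size that is not identically zero (or $f=1$ if there is none). Then $\pr$ has constant rank on the open set $\{f\ne0\}$. In both cases the remaining part of $\mathcal Z$ is covered by countably many hypersurfaces, to which the induction hypothesis applies. This proves the claim.

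  Fix such decompositions for all $K$ and $K'$, and let $N$ be one of the manifolds. The fiber of $\pr|_N$ over $(p,s)$ is a manifold whose tangent spaces are the kernels of $D(\pr|_N)$. The coordinate $m$ maps this fiber to $\RR^3$. By Sard's theorem, the critical values of this map form a null set. We call $m\in\Omega_p$ \emph{good} for $(\Omega_p,s)$ if
  \begin{itemize}
  \item $m$ lies on no wall plane,
  \item $m$ is transparent for $(p,s)$, and
  \item $m$ is not one of these critical values, for any $K'$ and any $N$.
  \end{itemize}
  By Proposition~\ref{pMirror}, almost all $m$ are good. The critical points of all fibers form a closed subset of $N$, so their image in $X_K$ is $\sigma$-compact. Transparency is a Borel condition on $(s,m)$, since both $\dim V_k$ and its maximum over $m$ are lower semicontinuous. This proves~\ref{tMainA}.

  We have seen that equivalent scenes sound alike. Conversely, let $(\Omega,s,m)$ and $(\Omega',s',m')$ be scenes with good positions that sound alike, represented by $(p,s,m)\in X_K$ and $(p',s',m')\in X_{K'}$. Let $r(\Omega)\in\{1,2,3\}$ be the largest number of factors in a decomposition of $\Omega$ as a product of subsets of nonzero, mutually orthogonal subspaces. By symmetry we may assume
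  \begin{equation} \label{eqFactors}
    r(\Omega)\le r(\Omega').
  \end{equation}

  By~\eqref{eqAlike}, the two scenes give a point on one of the manifolds $N$. Since $m$ is not a critical value, the map from the fiber over $(p,s)$ to $\RR^3$ has an analytic local section through this point. So there are a ball $U\subseteq\Omega\setminus\{s\}$ around $m$ and analytic maps
  \[
    F=(P,S,M)\colon U\to X_{K'}\quad\text{and}\quad c\colon U\to(0,\infty)
  \]
  with $F(m)=(p',s',m')$ and
  \begin{equation} \label{eqSection}
    G_\Omega(\kappa;s,y)=c(y)\,G_\kappa\bigl(F(y)\bigr)\quad\text{for all }y\in U\text{ and }\kappa>0.
  \end{equation}
  For each word $w$ in the walls of $K'$, put
  \[
    \ell_w(y)=\bigl|g_w(P(y))\,S(y)-M(y)\bigr|.
  \]

  \begin{claim} \label{clEikonal}
    For every word $w$ we have $|\nabla\ell_w|=1$ wherever $\ell_w\ne0$, and $\ell_w$ is $1$-Lipschitz on $U$.
  \end{claim}

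  The left side of~\eqref{eqSection} is annihilated by $\Delta_y-\kappa^2$. So for every multi-index $\beta$, the expression
  \[
    \partial_y^\beta(\Delta_y-\kappa^2)\bigl(c\cdot(f\circ F)\bigr)(m)
  \]
  vanishes for $f=G_\kappa$. By the chain rule it has the form $\Lambda_0f+\kappa^2\Lambda_1f$, so it is a relation at $(p',s',m')$. Since $m'$ is transparent, $\ell_w(m)>0$, and by Proposition~\ref{pMirror} the expression also vanishes for $f=\Phi_{w,\kappa}$. Thus the analytic function
  \[
    (\Delta_y-\kappa^2)\bigl(c\,e^{-\kappa\ell_w}/\ell_w\bigr)
  \]
  vanishes to infinite order at $m$. So it is zero, for all $\kappa$, on any ball around $m$ where $\ell_w>0$. This function is $e^{-\kappa\ell_w}$ times a polynomial in $\kappa$, in which $\kappa^2$ has the coefficient $(c/\ell_w)(|\nabla\ell_w|^2-1)$. Hence $|\nabla\ell_w|=1$ near $m$. The function $q=\ell_w^2$ is analytic on all of $U$, so $|\nabla q|^2=4q$ holds on $U$. This gives the first assertion. The second follows since $U$ is convex and the gradient of $\sqrt{q+\varepsilon}$ has norm at most $1$ for all $\varepsilon>0$.

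  Let $\Gamma$ be the group generated by the reflections in the wall planes of $\Omega'$.

  \begin{claim} \label{clDense}
    The wall normals of $\Omega'$ span $\RR^3$. Every orbit of $\Gamma$ is \emph{coarsely dense}, which means that it comes within a fixed distance of every point of $\RR^3$.
  \end{claim}

  Let $o\in\Omega'$ have distance $\delta>0$ from the union of the wall planes. The cell of the plane arrangement that contains $o$ is a subset of $\Omega'$, so it is bounded. In particular, the normals span $\RR^3$. If a point $z$ lies at distance $t$ behind a wall plane, as seen from $o$, then reflecting it in this plane decreases $|z-o|^2$ by at least $4t\delta$. In a given orbit, choose $z$ such that $|z-o|^2$ is within $4\delta$ of its infimum. Then $z$ lies at most at distance $1$ behind each wall plane. The points with this property form a convex polyhedron with the same recession cone as the cell of $o$, so they form a bounded set. Thus all orbits meet one fixed ball, which implies the claim.

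  \begin{claim} \label{clRigid}
    For every $y\in U$ there is an isometry that maps the plane of each wall at $p'$ to the plane of the same wall at $P(y)$.
  \end{claim}

  Write $g_w=g_w(p')$ and $\bar g_w=g_w(P(y))$, and let $A_w$ and $\bar A_w$ be their linear parts. For the proof of this claim we may move the scenes $F(m)$ and $F(y)$ independently, so assume that both loudspeakers are at the origin. Put $z_w=g_w(0)$ and $\bar z_w=\bar g_w(0)$. By Claim~\ref{clEikonal}, the difference $|z_w|-|\bar z_w|$ is bounded independently of $w$. Applying this to the reverse of a word $v$ followed by $w$, we get a constant $C$ such that
  \begin{equation} \label{eqCoarse}
    \bigl|\,|z_v-z_w|-|\bar z_v-\bar z_w|\,\bigr|\le C\quad\text{for all words }v,w.
  \end{equation}

  Let $e_1,e_2,e_3$ be the standard basis. By Claim~\ref{clDense} there are words $v(i,n)$ such that $z_{v(i,n)}-ne_i$ stays bounded as $n\to\infty$. By~\eqref{eqCoarse}, the vectors $\bar z_{v(i,n)}/n$ converge along a subsequence to three unit vectors with mutual distances $\sqrt2$. After an orthogonal transformation of the scene $F(y)$, the limits are $e_1,e_2,e_3$. For fixed $w$ we then have
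  \[
    |z_{v(i,n)}|-|z_{v(i,n)}-z_w|\to\langle z_w,e_i\rangle\quad\text{and}\quad|\bar z_{v(i,n)}|-|\bar z_{v(i,n)}-\bar z_w|\to\langle\bar z_w,e_i\rangle.
  \]
  So by~\eqref{eqCoarse}, the vectors $b_w=\bar z_w-z_w$ form a bounded set.

  Next, $\bar g_w(z_v)-g_w(z_v)=b_{wv}-\bar A_wb_v$. So the affine map $\bar g_w-g_w$ is bounded on a coarsely dense set, and therefore constant. This shows $\bar A_w=A_w$ and $b_{wv}=A_wb_v+b_w$. Each isometry $\xi\mapsto A_w\xi+b_w$ thus maps the set of all $b_v$ into itself, and so does its inverse, which belongs to the reversed word. Hence it fixes the center $\xi_0$ of the smallest ball containing this set. We obtain $b_w=\xi_0-A_w\xi_0$, which says that
  \[
    \bar g_w(\xi+\xi_0)=g_w(\xi)+\xi_0\quad\text{for all }\xi\in\RR^3.
  \]
  Taking words of length one proves the claim.

  We can now stop the walls from moving. Choose three walls with linearly independent normals at $p'$, and shrink $U$ so that the normals stay independent. The intersection point of the three planes, and the frame obtained from their inner normals by the Gram--Schmidt process, depend analytically on $y$. Moving the scenes $F(y)$ by an analytic family of isometries that is the identity at $y=m$, we can make the point and the frame constant. This affects neither~\eqref{eqSection} nor the $\ell_w$. An isometry as in Claim~\ref{clRigid} now fixes the point, and fixes each vector of the frame up to sign. There are only eight such isometries, so by continuity the plane of every wall is independent of $y$.

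  A point outside these planes never lies on $\partial\Omega_{P(y)}$, so whether it belongs to $\Omega_{P(y)}$ does not depend on $y$. Therefore $\Omega_{P(y)}=\Omega'$ for all $y\in U$. Letting $\kappa\to0$ in~\eqref{eqSection} and using~\ref{G3}, we see that $c$ is constant as well. So
  \begin{equation} \label{eqFixedRoom}
    G_\Omega(\kappa;s,y)=c\,G_{\Omega'}\bigl(\kappa;S(y),M(y)\bigr)\quad\text{for all }y\in U.
  \end{equation}

  It remains to find out how $S$ and $M$ move. Join two wall normals of $\Omega'$ if they are not orthogonal, and let $Z_1,\dots,Z_t$ be the spans of the connected components of the resulting graph. These subspaces are mutually orthogonal, and their sum is $\RR^3$.

  \begin{claim} \label{clSplit}
    There is an orthogonal decomposition $\RR^3=E_1\oplus E_2$, with each $Z_j$ contained in $E_1$ or in $E_2$, such that in $S=(S_1,S_2)$ and $M=(M_1,M_2)$ the components $S_1$ and $M_2$ are constant. Moreover, $y\mapsto(M_1(y),S_2(y))$ is the restriction of an isometry of $\RR^3$.
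  \end{claim}

  Write $A_g$ for the linear part of $g\in\Gamma$, and let $H$ be the closure of the group of all $A_g$ in $\mathrm O(3)$. Fix $y\in U$, and write $S$, $M$, $DS$, $DM$ for the values and derivatives at $y$. If $gS\ne M$, then Claim~\ref{clEikonal} says that
  \begin{equation} \label{eqUnit}
    \bigl|(A_gDS-DM)^Te_g\bigr|=1,\quad\text{where }e_g=\frac{gS-M}{|gS-M|}.
  \end{equation}
  Let $e$ be any unit vector. By Claim~\ref{clDense} there are $g_n\in\Gamma$ such that $g_nS-ne$ stays bounded, and we may assume $A_{g_n}\to B\in H$. For fixed $g\in\Gamma$, the vectors $g_ngS-ne$ also stay bounded, so $e_{g_ng}\to e$. Hence~\eqref{eqUnit} yields $|(BA_gDS-DM)^Te|=1$. The matrices $BA_g$ are dense in $H$ and $e$ was arbitrary, so $A\,DS-DM$ is an orthogonal matrix for every $A\in H$. In other words,
  \[
    |DS\,\xi|^2+|DM\,\xi|^2-2\langle A\,DS\,\xi,DM\,\xi\rangle=|\xi|^2\quad\text{for all }A\in H,\ \xi\in\RR^3.
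  \]
  Since the normals span $\RR^3$, no nonzero vector is fixed by $H$, so the average of $A$ over $H$ is zero. Averaging the last equation, and subtracting the result from it, gives
  \begin{equation} \label{eqAverage}
    |DS\,\xi|^2+|DM\,\xi|^2=|\xi|^2\quad\text{and}\quad\langle A\,DS\,\xi,DM\,\xi\rangle=0.
  \end{equation}

  So $DS\,\xi$ is orthogonal to the span of the $H$-orbit of $DM\,\xi$. An $H$-invariant subspace contains every wall normal to which it is not orthogonal. Therefore it contains every $Z_j$ to which it is not orthogonal. With $\Pi_j$ the orthogonal projection onto $Z_j$, this shows
  \[
    |\Pi_jDS(y)\,\xi|^2\cdot|\Pi_jDM(y)\,\xi|^2=0\quad\text{for all }(y,\xi)\in U\times\RR^3.
  \]
  Both factors are analytic, so one of them vanishes identically. Let $E_1$ be the sum of those $Z_j$ for which the first factor does, and let $E_2$ be the sum of the others. Then $S_1$ and $M_2$ are constant. By~\eqref{eqAverage}, the derivative of $(M_1,S_2)$ is orthogonal at every point of $U$, so this map is the restriction of an isometry. The claim is proved.

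  Move the scene $(\Omega,s,m)$, together with $U$, by this isometry. With $a_1=S_1$ and $a_2=M_2$, equation~\eqref{eqFixedRoom} becomes
  \begin{equation} \label{eqSwapped}
    G_\Omega\bigl(\kappa;s,(y_1,y_2)\bigr)=c\,G_{\Omega'}\bigl(\kappa;(a_1,y_2),(y_1,a_2)\bigr)\quad\text{for }y=(y_1,y_2)\in U,
  \end{equation}
  and we have $s'=(a_1,m_2)$ and $m'=(m_1,a_2)$. We do not know yet that $\Omega'$ is a product, so we form a product from two of its slices. Let $\Omega_1\ni m_1$ and $\Omega_2\ni m_2$ be the connected components of
  \[
    \{y_1\in E_1\mid(y_1,a_2)\in\Omega'\}\quad\text{and}\quad\{y_2\in E_2\mid(a_1,y_2)\in\Omega'\},
  \]
  respectively. Put $\Omega''=\Omega_1\times\Omega_2$ and $a=(a_1,a_2)$, and define
  \[
    u''(y)=c\,G_{\Omega'}\bigl(1;(a_1,y_2),(y_1,a_2)\bigr)\quad\text{for }y\in\Omega''\setminus\{a\}.
  \]

  \begin{claim} \label{clField}
    The set $\Omega''$ is a room, and $u''$ is a sound field in $\Omega''$ with source $a$.
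  \end{claim}

  Every wall plane of $\Omega'$ has its normal in $E_1$ or in $E_2$, and neither $s'$ nor $m'$ lies on a wall plane. So all wall planes through a point $(y_1,a_2)$ have their normals in $E_1$, and near such a point $\Omega'$ is invariant under small translations along $E_2$. The corresponding statement holds at the points $(a_1,y_2)$. It follows that each $\Omega_i$ is the interior of its closure in $E_i$, and that $\partial\Omega''$ is contained in the union of the wall planes of $\Omega'$. So $\Omega''$ is a room. Also, $a$ lies on none of these planes, so $a\notin\partial\Omega''$.

  The function $u''$ is positive and analytic. By~\eqref{eqSwapped} it satisfies $\Delta u''=u''$ near $m$, and hence on the connected set $\Omega''\setminus\{a\}$. The distance between $(a_1,y_2)$ and $(y_1,a_2)$ is $|y-a|$, so by~\ref{G1}, $u''$ is bounded outside every neighborhood of $a$. Finally, let $y\in\partial\Omega''$ lie on only one wall plane of $\Omega'$, which excludes finitely many lines. If the normal of this plane lies in $E_1$, then $y_2\in\Omega_2$, and $(y_1,a_2)$ is a flat boundary point of $\Omega'$ on the same plane. So the wall condition at $y$ follows from~\ref{G2}. If the normal lies in $E_2$, the same argument applies by the symmetry of $G_{\Omega'}$. This proves the claim.

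  By~\eqref{eqSwapped} and Lemma~\ref{lField} we now have
  \[
    \Omega=\Omega''\quad\text{and}\quad s=a.
  \]
  To finish, we show that $\Omega''=\Omega'$. Write $\Omega'$ as a product of $r=r(\Omega')$ factors, lying in mutually orthogonal subspaces $Y_1,\dots,Y_r$. Each wall normal lies in one of the $Y_i$, and hence so does each $Z_j$. Therefore $Y_i=(Y_i\cap E_1)\oplus(Y_i\cap E_2)$. A slice of $\Omega'$ along $E_1$ or $E_2$ is then a product of slices of the factors. So $\Omega''$ is a product with one factor for each nonzero space $Y_i\cap E_k$. But $r(\Omega'')=r(\Omega)\le r$ by~\eqref{eqFactors}, so each $Y_i$ is contained in $E_1$ or in $E_2$. Then $\Omega_k$ is the product of those factors of $\Omega'$ that lie in $E_k$, and indeed $\Omega''=\Omega'$.

  We have shown that $\Omega=\Omega'=\Omega_1\times\Omega_2$, with
  \[
    (s,m)=\bigl((a_1,a_2),(m_1,m_2)\bigr)\quad\text{and}\quad(s',m')=\bigl((a_1,m_2),(m_1,a_2)\bigr).
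  \]
  So the two scenes differ by a swap, and~\ref{tMainB} is proved.
\end{proof}

We now return to the vehicles of~\cite{BK1,BK2}. A \emph{drone} can perform all rigid motions, a \emph{hovering drone} can translate and rotate about the vertical axis, and a \emph{ground-based vehicle} can translate horizontally and rotate about the vertical axis. We consider only vehicle positions that put the microphone and the loudspeaker inside the room, and call such a position good if the resulting pair $(s,m)$ is good.

\begin{cor}[A vehicle with one microphone] \label{cVehicle}
  Let a vehicle carry a single microphone in an arbitrary room.
  \begin{enumerate}[label=(\alph*)]
  \item Assume that the loudspeaker is fixed in the room, on no wall plane. Then almost all positions of a drone or a hovering drone are good. The same holds for a ground-based vehicle, for almost every height of the microphone.
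  \item Assume that the loudspeaker is mounted on the vehicle, which may be of any of the three types. Then for almost all choices of the two mounting points, almost all vehicle positions are good.
  \end{enumerate}
\end{cor}

\begin{proof}
  In~(a), the map from vehicle positions to microphone positions is a submersion to $\RR^3$, or to a horizontal plane in the ground-based case. By Fubini's theorem, a null set meets almost every horizontal plane in a set of area zero. In~(b), each vehicle position acts on the pair of mounting points by a measure-preserving map. So the triples consisting of a vehicle position and two mounting points that give a pair which is not good form a Borel set of measure zero. Now apply Fubini's theorem again.
\end{proof}

Example~\ref{exUnlucky} shows that the exceptional heights in~(a) cannot be dispensed with. In the next result, nothing is assumed about the positions in the second room.

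\begin{cor}[Arbitrary positions in the second room] \label{cCountable}
  Let $\Omega$ be a room, and let $\mathcal R$ be a countable set of rooms that are not congruent to $\Omega$. Then for almost all $(s,m)\in\Omega\times\Omega$, no scene $(\Omega',s',m')$ with $\Omega'\in\mathcal R$ sounds like $(\Omega,s,m)$.
\end{cor}

\begin{proof}
  It suffices to treat one room $\Omega'$. By the proof of Claim~\ref{clStrata}, the solutions $(s,m,s',m',c)$ of~\eqref{eqAlike} form a countable union of analytic manifolds. If the assertion is false, then by Sard's theorem the projection of one of them to the pairs $(s,m)$ is a submersion at some point. So there is an analytic map $\Psi$ from a nonempty open subset of $\Omega\times\Omega$ to $\Omega'\times\Omega'$ such that each pair sounds like its image. After shrinking the open set, $\Psi$ has constant rank.

  If the rank is $6$, then $\Psi$ is a local diffeomorphism, so it maps some good pair to a good pair. This contradicts Theorem~\ref{tMain}. If the rank is smaller, then the fibers of $\Psi$ have positive dimension, and all pairs in one fiber sound alike. A room has finitely many symmetries. It also admits only finitely many swaps, since $E_1$ and $E_2$ are spanned by wall normals. So by Theorem~\ref{tMain}, each fiber contains only finitely many good pairs. By Fubini's theorem, the good pairs in our open set then form a null set, which is again a contradiction.
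\end{proof}

For example, $\mathcal R$ may consist of all rooms with rational vertices that are not congruent to $\Omega$.

\section{The two-dimensional case} \label{s2D}

The definitions of Section~\ref{sAlike} carry over to the plane, with wall lines in place of wall planes. So do \ref{G1}--\ref{G3} and the criterion~\eqref{eqAlike}. A room is now a polygon, possibly with holes. We deduce this case from the three-dimensional one by adding a floor and a high ceiling.

\begin{theorem}[One microphone in a two-dimensional room] \label{t2D}
  Theorem~\ref{tMain} and Corollary~\ref{cCountable} hold for rooms in $\RR^2$.
\end{theorem}

\begin{proof}
  Let $\Omega\subset\RR^2$ be a room, and let $s\in\Omega$ lie on no wall line. For a positive integer $n$, consider the room $\Omega\times(0,n)$ with the loudspeaker at $(s,n/2)$. Call $m\in\Omega$ good if for every $n$, the position $(m,z)$ in this room is good for almost all $z\in(0,n)$. By Fubini's theorem almost all $m$ are good, and the good pairs form a Borel set.

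  Let $(\Omega,s,m)$ and $(\Omega',s',m')$ be scenes with good positions that sound alike. By~\eqref{eqAlike}, their heat kernels are proportional as functions of time. Choose $n$ larger than the diameters of both rooms, and choose $z$ such that $(m,z)$ and $(m',z)$ are both good. The heat kernels of the two three-dimensional scenes arise by multiplication with the same heat kernel of the interval $(0,n)$. So these scenes sound alike, and by Theorem~\ref{tMain} they are equivalent.

  In both prisms, the vertical direction is the only wall normal along which the width is at least $n$. So every isometry between them preserves this direction. Being a wall normal, it also lies in $E_1$ or in $E_2$ for every swap. Projecting to the plane, we see that the original scenes are equivalent.

  For the corollary, let $\Omega$ and $\Omega'$ be noncongruent. For $n$ as above, the prisms are noncongruent too. If a pair $(s,m)$ in $\Omega$ sounds like a pair in $\Omega'$, then the same holds in the prisms, for all heights of the loudspeaker and the microphone. By Corollary~\ref{cCountable}, these pairs $(s,m)$ form a null set.
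\end{proof}

In particular, take two noncongruent polygons with the same Neumann spectrum, such as those in~\cite{GWW}. For almost all positions of a loudspeaker and a microphone in the first polygon, no placement in the second one reproduces the recording.

\end{document}
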